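\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\al}{{(\alpha)}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sm}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Data variability in neural network Bayesian inference\\ beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinitely wide Bayesian network predicts with a Gaussian process whose kernel matrix varies with the draw of the data. Lindner, Dahmen, Kr\"amer and Helias computed the mean prediction to first order in this variability. They found that it saturates short of the label by an amount of order $1/N$, where $N$ is the input dimension. Here we treat the variability without expanding in it. For mixtures of binary or Gaussian classes and a number $D$ of samples polynomial in $N$, we prove that a self-consistent equation with an input-dependent ridge determines the mean prediction, with error $o(1/D)$ for separated classes and non-linear kernels. For the synthetic task of Lindner et al.\ we obtain the coefficient of $1/D$ in closed form at every scale $D\sim N^\ell$. Their plateau turns out to be the first correction in $D/N$. For error-function networks of any depth it is neither the limit of the learning curve nor a bound on it. The standard spectral theory also misses the coefficient of $1/D$, by a factor that can be arbitrarily large.
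\end{abstract}

\section{Introduction}

How predictions improve with the amount of training data is a basic question about neural networks. It takes a clean form for infinitely wide networks with Gaussian weight priors, which are Gaussian processes \cite{Neal,Williams,Lee}. The posterior is then explicit, and the difficulty lies in averaging it over the data.

Most theories of this average use the spectrum of the kernel and one effective ridge parameter \cite{Sollich,Canatar}. For the squared test error they have been proved with polynomially many samples, for isotropic inputs \cite{Ghorbani,Xiao}, under abstract concentration assumptions \cite{MS}, and for polynomial kernels on anisotropic Gaussian inputs \cite{Rizzi}. Mixtures have been analyzed in the proportional regime \cite{Liao,Loureiro} and for ridge regression with commuting covariances \cite{Wu}. The underlying resolvent estimates are known at the optimal scale of fluctuations \cite{Ma}. Heuristic replica and renormalization calculations go further and let the ridge depend on the input \cite{MO,Howard}.

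Lindner et al.\ \cite{Lindner} start instead from the means and covariances of the kernel entries in a classification task. They compute the mean network output on a class to first order in the covariances. As $D\to\infty$ their formula tends to a plateau, which they interpret as a limit on performance set by data variability. They leave a non-perturbative treatment and the predictive variance open.

In this work we give such a treatment, with proofs. Section~\ref{sec:setup} defines the networks and the data. Section~\ref{sec:results} presents the general theorem, its solution for the synthetic task, and applications to linear and deep non-linear kernels. Section~\ref{sec:disc} discusses the scope of the results. The proofs are in the appendices.

\section{Setup}\label{sec:setup}

\subsection{Neural networks, Gaussian processes and Bayesian inference}

For inputs $x\in\mathbb R^N$ with $|x|^2=N$, a wide fully connected network has the kernel matrix
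\[
K^y_{\alpha\beta}=f(x_\alpha\cdot x_\beta/N)+\sigma^2\delta_{\alpha\beta},\qquad f(t)=\sum_{k\ge0}f_kt^k,\quad f_k\ge0 .
\]
We assume that $\sigma>0$, that $f$ is not constant, and that $\sum_kk^jf_k<\infty$ for all $j$. A linear network has $f(t)=\sigma_v^2t$. Each erf layer replaces $f$ by $\frac{2\sigma_w^2}{\pi}\arcsin\frac{2f}{1+2f(1)}$ \cite{Williams}. An erf network of any fixed depth therefore satisfies our assumptions, with $f$ odd and not a polynomial.

Write $f(x\cdot x'/N)=\psi(x)^\top\psi(x')$ with features in a Hilbert space, and $\psi_\alpha=\psi(x_\alpha)$. Given $D$ samples $(x_\alpha,y_\alpha)$, put
\[
G=\Big(I+\sigma^{-2}\sum_\alpha\psi_\alpha\psi_\alpha^\top\Big)^{-1},\qquad w=\sigma^{-2}G\sum_\alpha\psi_\alpha y_\alpha .
\]
The predictive distribution at $x$ has mean $\hat y(x)=\psi(x)^\top w$ and variance $s(x)=\sigma^2+\psi(x)^\top G\psi(x)$.

The samples are independent, and $D_c$ of them come from class $c$, which has label $y_c\in[-1,1]$. We write $\E$ for the average over training sets, $\av{\cdot}_c$ for the average over a point of class $c$, and $\av{\cdot}=\sum_c(D_c/D)\av{\cdot}_c$. As in \cite{Lindner}, the learning curve is the mean output on a class. We measure it by the \emph{deficit}
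\[
\delta_c=y_c-\E\av{\hat y}_c .
\]

\subsection{Our contribution}

For well-separated classes the residual $y-\hat y$ can be of size $D^{-1/2}$, while its mean $\delta_c$ is smaller by a further factor $D^{-1/2}$. Results on the squared error, or on resolvents to accuracy $D^{-1/2}$, therefore do not determine the deficit. Theorem~\ref{thm:main} reaches the required accuracy, for any fixed number of classes and all polynomial sample sizes. Theorem~\ref{thm:closed} evaluates the result for the synthetic task of \cite{Lindner}. It shows that both the first-order theory and the spectral theory need corrections at leading order.

\subsection{Definition of the data sets}

Fix a constant $C_0$ and an integer $L$. We assume $D\le N^L$ and $D_c\ge D/C_0$. The classes are all of one of the following two types.
\begin{itemize}
\item \emph{Binary.} The pixels $x_i=\pm1$ are independent, with arbitrary means $|\mu_{c,i}|\le1-1/C_0$.
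\item \emph{Gaussian.} Here $x=\sqrt N\,\tilde x/|\tilde x|$, where $\tilde x$ is Gaussian with mean $\mu_c$ and $\av{|\tilde x|^2}_c=N$. Its covariance is any class-dependent matrix of operator norm at most $C_0$.
\end{itemize}
We call the classes \emph{separated} if the matrix $(\mu_c\cdot\mu_{c'}/N)$ has smallest eigenvalue at least $1/C_0$.

The synthetic task of \cite{Lindner} has two binary classes with labels $\pm1$ and opposite means $\mu_{c,i}=\pm(2p-1)$, and it uses odd $f$. Multiply each input by its label and change the signs of half the pixels. Since $f$ is odd, this leaves $y\hat y$ unchanged. We obtain a single class with label $1$ and i.i.d.\ pixels of mean
\[
\mu=\sqrt u,\qquad u=(2p-1)^2\in(0,1).
\]
We keep $u$ fixed and denote the deficit of this class by $\delta$. The kernel statistics used in \cite{Lindner} are
\[
a=f(1)+\sigma^2,\quad b=f(u),\quad K=\frac{(1-u^2)f'(u)^2}{N},\quad v=\frac{u(1-u)f'(u)^2}{N},
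\]
and the first-order theory predicts that as $D\to\infty$ the deficit tends to
\begin{equation}\label{eq:plateau}
\delta_{\rm pl}=\frac{v}{b^2}-\frac{K-4v}{(a-b)b}=\frac{(1-u)f'(u)^2}{Nb}\Big[\frac ub-\frac{1-3u}{a-b}\Big].
\end{equation}
This is a positive multiple of $1/N$, because $b\le uf(1)$ for odd $f$.

\section{Results}\label{sec:results}

\subsection{Self-consistent description of Bayesian inference}

For a function $\kappa(x)\ge\sigma^2$ define $G[\kappa]=(I+D\av{\psi\psi^\top/\kappa})^{-1}$. Consider the equations
\begin{equation}\label{eq:sc}
\kappa(x)=\sigma^2+\psi(x)^\top G[\kappa]\psi(x),\qquad \bar w=D\,G[\kappa]\av{\psi y/\kappa},
\end{equation}
and put $\bar r=y-\psi^\top\bar w$ and $\bar\delta_c=\av{\bar r}_c$. Equations of this form come from the variational replica approximation of Malzahn and Opper \cite{MO}. The spectral theory replaces the right side of the first equation by its average over $x$, so that $\kappa$ is a number.

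Our error bound depends on how well the kernel represents the class indicators $\mathbf 1_c$. Let
\[
\eta^2=\max_c\min_\theta\Big\{\av{(\mathbf 1_c-\theta^\top\psi)^2}+\frac{|\theta|^2}{D}\Big\},\qquad \Delta=\eta\,(\eta+N^{-1/2}).
\]

\begin{theorem}\label{thm:main}
Equation \eqref{eq:sc} has a unique solution, to which iteration converges geometrically. For every $\epsilon>0$ there is $C=C(f,\sigma,C_0,L,\epsilon)$ such that the following hold.
\begin{enumerate}
\item[(i)] For every class, $|\bar\delta_c|\le C\Delta$ and $|\delta_c-\bar\delta_c|\le CD^{-1/2+\epsilon}\Delta$.
\item[(ii)] For every input $x$, $\E\,(s(x)-\kappa(x))^2\le CD^{-1+\epsilon}$.
\item[(iii)] If the classes are separated and $f$ is not a polynomial, then $\eta^2\le C/D$. Consequently
\begin{equation}\label{eq:rate}
|\delta_c-\bar\delta_c|\le\frac{CD^\epsilon}{D}\Big(\frac1{\sqrt D}+\frac1{\sqrt N}\Big),\qquad |\delta_c|\le C\Big(\frac1D+\frac1{\sqrt{ND}}\Big).
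\end{equation}
\end{enumerate}
\end{theorem}

Part (ii) follows from standard leave-one-out arguments. The main point is (i). Equation \eqref{eq:sc} neglects the covariance, over training sets, of the residual and the predictive variance. The Cauchy--Schwarz inequality bounds this covariance only by about $\eta/\sqrt D$, which can be as large as the deficit itself. We show that its class average is smaller by a factor $\eta+N^{-1/2}$.

The dependence of $\kappa$ on the input cannot be neglected in the same way. We have
\[
\bar\delta_c=\av{\kappa}_c\av{\bar r/\kappa}_c+\Cov_c(\kappa,\bar r/\kappa).
\]
Within a class $\kappa$ varies only by $O(N^{-1/2})$. The next theorem shows that the last term nevertheless contributes at order $1/D$.

\subsection{Evaluation for the synthetic data set}

Fix an integer $\ell\ge1$ and let $N\to\infty$ with
\begin{equation}\label{eq:regime}
D/N^{\ell-1}\to\infty,\qquad D/N^\ell\to\gamma\in[0,\infty).
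\end{equation}
Every sequence with $D\to\infty$ and $D\le N^L$ has a subsequence of this form. Put $\omega_j=(1-u)^jf^{(j)}(u)/j!$, and let $\kappa_*$ be the unique positive root of
\begin{equation}\label{eq:kstar}
\kappa_*=a-\sum_{j<\ell}\omega_j-\frac{\ell!\,\gamma\,\omega_\ell^2}{\kappa_*+\ell!\,\gamma\,\omega_\ell}.
\end{equation}
Let $\Pi_{ji}(k)$ be the monic orthogonal polynomial of degree $i$ for the weights $f_k\binom kju^k$ on the integers $k\ge0$, and let $h_{ji}$ be its squared norm. Define
\[
W_{ji}=\frac1{h_{ji}}\quad(i+j<\ell),\qquad
W_{ji}=\frac{\gamma}{\gamma h_{ji}+\kappa_*\frac{i!}{j!}\big(\frac u{1-u}\big)^\ell}\quad(i+j=\ell),
\]
and
\begin{align}
P(k)&=\sum_{i=0}^\ell W_{0i}\,\Pi_{0i}(0)\,\Pi_{0i}(k),\label{eq:P}\\
\K(m)&=a-\sum_{i+j\le\ell}W_{ji}\,(1-m^2)^j\Big[\sum_{k\ge j}f_k\binom kj\mu^km^{k-j}\,\Pi_{ji}(k)\Big]^2.\label{eq:K}
\end{align}
The function $\K(m)$ is the limiting predictive variance at test inputs whose pixels have mean $m$. It satisfies $\K(\mu)=\kappa_*$.

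\begin{theorem}\label{thm:closed}
Consider the synthetic task in the regime \eqref{eq:regime}. Suppose that $f$ is not a polynomial, or that $\ell=1$. Then $\E\av s\to\kappa_*$ and
\begin{equation}\label{eq:main}
\boxed{\;D\,\delta\;\longrightarrow\;P\Big(m\frac{d}{dm}\Big)\,\K(m)\,\Big|_{m=\mu}\;}
\end{equation}
The spectral theory gives the value $\kappa_*P(0)$ instead.
\end{theorem}

The limit depends on the network only through $a$ and $f(u),\dots,f^{(2\ell)}(u)$. The spectral value is the term of \eqref{eq:main} without derivatives. As a function of $\log D$, the product $D\delta$ is a staircase. It is constant for $N^{\ell-1}\ll D\ll N^\ell$, where $\gamma=0$, and it crosses over to the next step at $D\sim N^\ell$.

\subsection{Applications to linear, non-linear and deep kernels}

\subsubsection{The proportional regime}

Take $\ell=1$, and evaluate all derivatives of $f$ at $u$. Put $\tilde\omega=(1-u)(f'+uf''-uf'^2/b)$. Then $\Pi_{01}(k)=k-uf'/b$ and $h_{01}=u\tilde\omega/(1-u)$, and differentiating \eqref{eq:K} gives
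\[
\mu\K'(\mu)=-2uf'\,\frac{\kappa_*+\gamma(1-u)^2f''}{\kappa_*+\gamma\omega_1}.
\]
Theorem~\ref{thm:closed} becomes
\begin{equation}\label{eq:prop}
D\delta\to\frac{\kappa_*}{b}+\frac{\gamma\,Nv}{\kappa_*+\gamma\tilde\omega}\bigg[\frac{\kappa_*}{b^2}+\frac2b\cdot\frac{\kappa_*+\gamma(1-u)^2f''}{\kappa_*+\gamma\omega_1}\bigg],\qquad
\kappa_*=a-b-\frac{\gamma\,N(K-2v)}{\kappa_*+\gamma\omega_1}.
\end{equation}
Here $Nv$ and $NK$ do not depend on $N$. Expanding the limit in $\gamma$ yields
\[
\frac{a-b}{b}+\gamma N\Big[\frac v{b^2}-\frac{K-2v}{(a-b)b}+\frac{2v}{(a-b)b}\Big]+O(\gamma^2)=\frac{a-b}{b}+\gamma N\delta_{\rm pl}+O(\gamma^2).
\]
These two terms are exactly the zeroth-order and first-order results of \cite{Lindner} at large $D$. Thus \eqref{eq:prop} sums their expansion to all orders in $D/N$, and $\delta_{\rm pl}$ describes the regime of small $D/N$. The spectral theory omits the second term in the bracket of \eqref{eq:prop}, which contributes a positive amount for every $\gamma>0$.

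\subsubsection{Linear kernel}

For $f(t)=\sigma_v^2t$ we have $\tilde\omega=f''=0$, so
\[
D\delta\to\frac{\kappa_*}{b}+\gamma\,\frac{1-u}{u}+\frac{2\gamma\omega_1}{\kappa_*+\gamma\omega_1}.
\]
A plateau does exist here. At fixed $N$ its exact value, derived in Appendix~\ref{app:inf}, and the first-order value are
\[
\lim_{D\to\infty}\delta=\frac{1-u}{1-u+Nu},\qquad
\delta_{\rm pl}=\frac{1-u}{Nu}\cdot\frac{2u+\sigma^2/\sigma_v^2}{1-u+\sigma^2/\sigma_v^2}.
\]
They agree to order $1/N$ only if $u=1/3$. The value $p=0.8$ used in \cite{Lindner} gives $u=0.36$, which is close to this point.

\subsubsection{Non-linear and deep kernels}

For an erf network of any depth, Theorem~\ref{thm:closed} gives $\delta=O(1/D)$ at all polynomial sample sizes. The learning curve therefore falls below $\delta_{\rm pl}$ once $D\gg N$. At fixed $N$, Appendix~\ref{app:inf} shows that
\begin{equation}\label{eq:inf}
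0\le\lim_{D\to\infty}\delta\le(1-u)^{N/2}.
\end{equation}

On the step $N\ll D\ll N^2$ we have $\kappa_*=a-b-(1-u)f'$ and
\[
D\delta\to\frac{\kappa_*(f'+uf'')+2u(1-u)f'f''}{b(f'+uf'')-uf'^2}.
\]
This exceeds the spectral value by the factor
\[
1+\frac{2u(1-u)f'f''}{\kappa_*(f'+uf'')}.
\]
By Taylor's theorem, $\kappa_*\le\sigma^2+\frac12(1-u)^2f''(1)$. The factor is therefore arbitrarily large when $u$ is close to $1$ and $\sigma\le1-u$.

\section{Discussion}\label{sec:disc}

We have determined the mean prediction of wide Bayesian networks on clustered data without expanding in the variability of the kernel. For separated classes and non-polynomial kernels, \eqref{eq:rate} excludes a plateau of order $1/N$. On the synthetic task, variability instead changes the coefficient of $1/D$ each time $D$ passes a power of $N$.

The disagreement with the spectral theory does not contradict the theorems in \cite{Xiao,MS,Rizzi}, which concern the squared error. It arises from the correlation across inputs between the residual and the predictive variance. The first-order formula of \cite{Lindner} already contains the leading part of this effect, as the difference between $K-4v$ and $K-2v$.

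Our results have limits. The ridge must be fixed and positive, and the smoothness assumption on $f$ excludes ReLU networks. The closed form covers the symmetric task, while other mixtures require solving \eqref{eq:sc}. We have not treated covariances with a diverging operator norm, which may be the better model for images. Including these, and combining the analysis with finite-width corrections, are natural next steps.

\appendix

\section{Statistical properties of the features}\label{app:feat}

Constants $C$ may depend on $f,\sigma,C_0,L$ and on fixed indices such as $j$ and $q$. We use hypercontractivity \cite[Chs.~10, 11]{OD}: a polynomial $g$ of bounded degree in Gaussian variables, or in independent signs with means bounded away from $\pm1$, obeys $\|g\|_q\le C\|g\|_2$. Its use for kernel regression follows \cite{Ghorbani,MS}.

For binary inputs let $x_S=\prod_{i\in S}x_i$. Expanding $f$ and using $x_i^2=1$ gives $f(x\cdot x'/N)=\sum_S\lambda_{|S|}x_Sx'_S$, so we take $\psi_S=\lambda_{|S|}^{1/2}x_S$. Here
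\[
f_k^N:=\binom Nk\lambda_k=\sum_nf_n\Pr(|S_n|=k),
\]
where $S_n$ is the set of indices that occur an odd number of times in $n$ uniform draws. Since $|S_n|\le n$, with equality with probability tending to one,
\begin{equation}\label{eq:fN}
f_k^N\to f_k,\qquad \sum_kk^jf_k^N\le\sum_kk^jf_k .
\end{equation}

\begin{lemma}\label{lem:feat}
Fix a class and let $g=\theta^\top\psi$.
\begin{enumerate}
\item[(a)] Let $g^{\ge j}$ be the part of degree at least $j$ in the orthogonal polynomial expansion of $g$ in $x$ (binary case) or $\tilde x$ (Gaussian case). Then $\|g^{\ge j}\|_2\le CN^{-j/2}|\theta|$ in the binary case, and $\|g^{\ge j}\|_2\le CN^{-j/4}|\theta|$ in the Gaussian case.
\item[(b)] For every constant $y$ and every $q\ge2$, $\|y-g\|_q\le C(\|y-g\|_2+|\theta|/\sqrt D)$.
\item[(c)] If $T$ is a bilinear or trilinear form with $|T(\theta_1,\theta_2,\dots)|\le\|T\|\prod_i|\theta_i|$, then $T(\psi,\dots,\psi)$ has variance at most $C\|T\|^2/N$.
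\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Binary case of (a) and (c).} For $|U|=j$, the derivative of the multilinear function $g$ is $\partial_Ug=\sum_{S\supseteq U}\lambda_{|S|}^{1/2}\theta_Sx_{S\setminus U}$. Cauchy--Schwarz with weights $\binom{|S|}{j}$ gives, at every point of the cube,
\begin{equation}\label{eq:der}
\sum_{|U|=j}(\partial_Ug)^2\le|\theta|^2\binom Nj^{-1}\sum_kf_k^N\binom kj^2\le CN^{-j}|\theta|^2 .
\end{equation}
By Parseval's identity, the mean of the left side is at least $\|g^{\ge j}\|_2^2$. This proves (a).

Let $d_i$ be the change of $\psi$ when pixel $i$ is flipped. By \eqref{eq:der} with $j=1$ we have $\sum_i(\theta^\top d_i)^2\le C|\theta|^2/N$ for all $\theta$, and hence $|d_i|^2\le C/N$. The flip changes $T(\psi,\dots,\psi)$ by $\nabla T^\top d_i+O(\|T\|\,|d_i|^2)$, where $|\nabla T|\le C\|T\|$. The squares of these changes sum to at most $C\|T\|^2/N$, so the Efron--Stein inequality gives (c).

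\emph{Gaussian case of (a) and (c).} Write $\xi=\tilde x/\sqrt N=\mu_c/\sqrt N+M\zeta$ with $\zeta$ standard normal. Then $\|M\|\le CN^{-1/2}$ and $\|M\|_{\rm HS}\le1$. Take $\psi=(f_k^{1/2}(\xi/|\xi|)^{\otimes k})_k$. Choose a smooth $\chi$ with compact support in $(0,\infty)$ such that $0\le\chi(\rho)\le\rho^{-1/2}$, with $\chi(\rho)=\rho^{-1/2}$ on $[\frac12,2]$. Replacing $\xi/|\xi|$ by $\chi(|\xi|^2)\xi$ changes $\psi$ only on an event of exponentially small probability. After this replacement $\psi$ is $CN^{-1/2}$-Lipschitz in $\zeta$, and the Gaussian Poincar\'e inequality gives (c).

Moreover, $g=F(\xi,|\xi|^2)$ with $F(\xi,\rho)=\sum_kf_k^{1/2}\chi(\rho)^k\theta_k^\top\xi^{\otimes k}$. At $\rho=|\xi|^2$,
\[
\|\nabla_\xi^i\partial_\rho^nF\|_{\rm HS}\le C\sum_kf_k^{1/2}(1+k)^{i+n}|\theta_k|\le C|\theta| .
\]
By the chain rule, $\nabla^j_\zeta g$ is a sum of boundedly many tensor products. Each consists of $(M^\top)^{\otimes i}\nabla_\xi^i\partial_\rho^nF$ and $n$ factors equal to $2M^\top\xi$ or $2M^\top M$, where $i+2n\ge j$. On the support of $\chi$, each of these $n$ factors has Hilbert--Schmidt norm at most $CN^{-1/2}$. Thus $\|\nabla^j_\zeta g\|_{\rm HS}\le CN^{-j/4}|\theta|$. The Hermite expansion gives $\|g^{\ge j}\|_2^2\le\av{\|\nabla^j_\zeta g\|^2_{\rm HS}}$, which proves (a).

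\emph{Part (b).} Hypercontractivity gives $\|y-g^{<j}\|_q\le C\|y-g\|_2$. Together with $|g|\le C|\theta|$, it also gives $\|g^{\ge j}\|_{2q-2}\le C|\theta|$. Hence
\[
\|g^{\ge j}\|_q^q\le\|g^{\ge j}\|_2\,\|g^{\ge j}\|_{2q-2}^{q-1}\le CN^{-j/4}|\theta|^q .
\]
Choose $j\ge2qL$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Rescale $f$ so that $\sigma=1$, and put $R=f(1)$. A data point is a pair $z=(x,c)$, and $r(z)=y_c-\hat y(x)$ is its residual. Norms of functions of $z$ refer to $\av\cdot$. We write $X\prec Y$, for deterministic $Y$, if $(\E|X|^q)^{1/q}\le C_{q,\epsilon}D^\epsilon Y$ for all $q$ and $\epsilon>0$. This average includes any test point on which $X$ depends. Such bounds can be multiplied, by H\"older's inequality.

Let $A=I+D\av{\psi\psi^\top}$ and $|\theta|_\pm=|A^{\pm1/2}\theta|$, so that $|\psi|_-\le\sqrt R$. We use three facts.
\begin{enumerate}
\item[(F1)] If $\theta$ is independent of $z$ and $|\theta|_+\prec Y$, then $\theta^\top\psi(z)\prec Y/\sqrt D$. This is Lemma~\ref{lem:feat}(b).
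\item[(F2)] For every function $g$, $|\av{\psi g}_c|_-\le C\|g\|_2/\sqrt D$. This is dual to $\|\theta^\top\psi\|_2\le|\theta|_+/\sqrt D$.
\item[(F3)] Suppose $X-X^\al\prec Y$ uniformly in $\alpha$, where $X^\al$ does not depend on sample $\alpha$. Then $X-\E X\prec\sqrt D\,Y$. This is Burkholder's inequality for the Doob martingale, and it also holds for Hilbert-space-valued $X$.
\end{enumerate}
Note also that $\eta\ge1/(C\sqrt D)$. Indeed, if $|\theta|\le1/(2\sqrt R)$, then $|\mathbf 1_c-\theta^\top\psi|\ge\frac12$ on class $c$. In particular $\eta/\sqrt D\le C\Delta$.

\subsection{A priori bounds}

A superscript $\al$ means that sample $\alpha$ is omitted. Put $s_\alpha=s^\al(x_\alpha)$ and $r_\alpha=r^\al(z_\alpha)$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:sm}
G^\al-G=\frac{G^\al\psi_\alpha\psi_\alpha^\top G^\al}{s_\alpha},\qquad
r^\al-r=\psi^\top G^\al\psi_\alpha\frac{r_\alpha}{s_\alpha},\qquad
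w=\sum_\alpha\psi_\alpha\frac{r_\alpha}{s_\alpha}.
\end{equation}
We first show that there is $\Gamma\prec1$ such that, for all $\theta$ and $\alpha$,
\begin{equation}\label{eq:Gamma}
|G\theta|_+\le\Gamma|\theta|_-,\qquad |G^\al\theta|_+\le\Gamma|\theta|_- .
\end{equation}
We use the intrinsic-dimension Bernstein inequality \cite[Thm.~7.7.1]{Tropp}. For independent centered symmetric matrices with $\|X_\alpha\|\le B$ and $\sum\E X_\alpha^2\preceq V$, it states that
\[
\Pr\Big(\lambda_{\max}\big(\textstyle\sum X_\alpha\big)\ge\tau\Big)\le4\,\dfrac{\tr V}{\|V\|}\exp\Big(-\dfrac{\tau^2/2}{\|V\|+B\tau/3}\Big),\qquad\tau\ge\|V\|^{1/2}+B/3 .
\]
It extends to Hilbert space by finite-dimensional compression. Take $t=D^\epsilon$, $A_t=A+(t-1)I$, and
\[
X_\alpha=A_t^{-1/2}\big(\E\psi_\alpha\psi_\alpha^\top-\psi_\alpha\psi_\alpha^\top\big)A_t^{-1/2}.
\]
We may use $B=R/t$ and $V=B(A_t^{-1}(A-I)+ee^\top)$ with any unit vector $e$. Then $B\le\|V\|\le2B$ and $\tr V/\|V\|\le1+RD$. Setting $\tau=\frac12$ shows that $tI+\sum\psi_\alpha\psi_\alpha^\top\succeq A_t/2$ outside an event of probability $CDe^{-t/C}$. When this holds, $G\preceq2tA^{-1}$. We always have $G\preceq(1+RD)A^{-1}$ and $G^\al\preceq(1+R)G$. This proves \eqref{eq:Gamma}.

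Next, let $w_0$ minimize $\av{(y-\theta^\top\psi)^2}+|\theta|^2/D$, and let $r_0=y-\psi^\top w_0$. Then $w_0=D\av{\psi r_0}$, and $\|r_0\|_q\le C\eta$ by Lemma~\ref{lem:feat}(b). We have
\[
w-w_0=G\Big(\sum_\alpha\psi_\alpha r_0(z_\alpha)-w_0\Big),
\]
and the bracket is centered. By (F3) and \eqref{eq:Gamma}, $|w-w_0|_+\prec\sqrt D\,\eta$. The same holds for $w^\al$, whose bracket lacks one term. For an independent test point, (F1), (F2) and \eqref{eq:sm} now give
\begin{equation}\label{eq:apriori}
r,\ r^\al,\ r_\alpha\prec\eta,\qquad r-r^\al\prec\frac\eta{\sqrt D},\qquad s-s^\al\prec\frac1D,\qquad\av{r-r^\al}_c\prec\frac\eta D .
\end{equation}

\subsection{The predictive variance}

Let $\Psi\kappa=1+\psi^\top G[\kappa]\psi$. This map acts on measurable functions with values in $[1,1+R]$, with the complete metric $d(\kappa,\kappa')=\sup|\log(\kappa/\kappa')|$. If $d(\kappa,\kappa')=d$, then $G[\kappa]\preceq e^dG[\kappa']$. The slope of $\log(1+e^\tau)$ is at most $R/(1+R)$ for $e^\tau\le R$. Hence $\Psi$ is a contraction with this factor, which proves existence, uniqueness and geometric convergence. A similar contraction argument for class-wise ridges appears in \cite{LC}. From now on $\kappa$ is the fixed point and $\bar G=G[\kappa]$.

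Put $\tilde G=\E G$ and $\tilde\kappa(x)=\E s(x)$. For deterministic $\theta,\theta'$, equation \eqref{eq:sm} and (F1) give
\begin{equation}\label{eq:diff}
\theta^\top(G^\al-G)\theta'\prec|\theta|_-|\theta'|_-/D .
\end{equation}
By (F3), $s(x)-\tilde\kappa(x)\prec D^{-1/2}$ uniformly in $x$. The same holds for $s^\al$, and hence $s_\alpha-\tilde\kappa(x_\alpha)\prec D^{-1/2}$.

The identity $I=G+\sum_\alpha G^\al\psi_\alpha\psi_\alpha^\top/s_\alpha$ implies
\[
I-\tilde G\,G[\tilde\kappa]^{-1}=\sum_\alpha\E\Big[G^\al\psi_\alpha\psi_\alpha^\top\Big(\frac1{s_\alpha}-\frac1{\tilde\kappa(x_\alpha)}\Big)\Big]+\sum_\alpha\E\big[G^\al-G\big]\av{\psi\psi^\top/\tilde\kappa}_{c(\alpha)} .
\]
Multiply by $\theta^\top$ on the left and $\theta'$ on the right, with $|\theta|_-=|\theta'|_+=1$. Each term of the first sum has three factors $\prec D^{-1/2}$. Each term of the second sum is $\prec D^{-2}$, by \eqref{eq:diff} and (F2). The total is $\prec D^{-1/2}$.

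Since $G[\tilde\kappa]\preceq(1+R)A^{-1}$, it follows that $\|G[\tilde\kappa]-\tilde G\|\prec D^{-1/2}$. Thus $d(\tilde\kappa,\Psi\tilde\kappa)\prec D^{-1/2}$, and contraction gives $d(\tilde\kappa,\kappa)\prec D^{-1/2}$. We conclude that
\begin{equation}\label{eq:first}
\|\tilde G-\bar G\|\prec D^{-1/2},\qquad s-\kappa,\ s^\al-\kappa\prec D^{-1/2}.
\end{equation}
This proves (ii). With $\kappa_c=\av\kappa_c$, Lemma~\ref{lem:feat}(c) also gives
\begin{equation}\label{eq:kc}
\av{(\kappa-\kappa_c)^2}_c\le C/N .
\end{equation}

\subsection{An exact equation for the mean}

For $z$ in class $c$, choose a training index $\alpha$ of that class. Put $h(z)=\E[r^\al(z)/s^\al(z)]$ and
\begin{equation}\label{eq:phi}
\varphi:=\E r-\kappa h=\E\big[r-r^\al\big]+\E\Big[r^\al\,\frac{s^\al-\kappa}{s^\al}\Big].
\end{equation}
By \eqref{eq:apriori} and \eqref{eq:first}, $\|\varphi\|_2\prec\eta/\sqrt D$. By \eqref{eq:sm},
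\[
\E w=D\av{\psi h}=D\av{\psi\,(y-\psi^\top\E w-\varphi)/\kappa}.
\]
Solving for $\E w$ gives
\begin{equation}\label{eq:exact}
\E r=\bar r+\Sm\varphi,\qquad\text{where}\quad\Sm g=D\,\psi^\top\bar G\av{\psi g/\kappa}.
\end{equation}

The operator $\Sm$ is self-adjoint for the product $(g,g')=\av{gg'/\kappa}$. Moreover, $\Sm g=\theta_g^\top\psi$, where $\theta_g$ minimizes $\av{(g-\theta^\top\psi)^2/\kappa}+|\theta|^2/D$. Let $\mathcal E(g)^2$ be the minimal value. The normal equations give
\[
(g,g'-\Sm g')=(g-\Sm g,\,g'-\Sm g')+\theta_g^\top\theta_{g'}/D .
\]
Thus $\mathcal E$ is a Hilbert seminorm, with $\mathcal E(g)\le\|g\|_2$ and $\|g-\Sm g\|_2\le C\mathcal E(g)$. We have $\mathcal E(y)\le C\eta$, and $\mathcal E(\kappa\mathbf 1_c)\le C(\eta+N^{-1/2})$ by \eqref{eq:kc}. Since $\av g_c=(D/D_c)(\kappa\mathbf 1_c,g)$ and $\bar r=y-\Sm y$, we obtain $|\bar\delta_c|\le C\Delta$. Moving $\Sm$ onto $\kappa\mathbf 1_c$ in \eqref{eq:exact} gives
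\begin{equation}\label{eq:reduce}
\delta_c-\bar\delta_c-\av\varphi_c\prec\Delta/\sqrt D .
\end{equation}
In particular $\delta_c\prec\Delta$. By the last bound in \eqref{eq:apriori} and (F3), the random class averages obey the same estimate:
\begin{equation}\label{eq:small}
\av r_c,\ \av{r^\al}_c\prec\Delta\qquad\text{for all $c$ and $\alpha$.}
\end{equation}

\subsection{The class average of $\varphi$}

It remains to prove $\av\varphi_c\prec\Delta/\sqrt D$. The first term of \eqref{eq:phi} contributes $\prec\eta/D$, by \eqref{eq:apriori}. In the second term, replace the denominator by $\kappa_c$ and then drop the superscripts. By \eqref{eq:apriori}, \eqref{eq:first} and \eqref{eq:kc}, this costs $\prec\eta D^{-1/2}(D^{-1/2}+N^{-1/2})$, which is at most $C\Delta/\sqrt D$. We are left with $\kappa_c^{-1}$ times
\begin{equation}\label{eq:two}
\E\av{r(s-\kappa)}_c=\av{(\E r)(\tilde\kappa-\kappa)}_c+\av{\Cov(r,s)}_c ,
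\end{equation}
where the covariance is taken over training sets.

The function $\tilde\kappa-\kappa=\psi^\top(\tilde G-\bar G)\psi$ has class mean $\prec D^{-1/2}$. By Lemma~\ref{lem:feat}(c), its standard deviation in the class is $\prec(ND)^{-1/2}$. The first term of \eqref{eq:two} is therefore $\prec D^{-1/2}(\Delta+\eta N^{-1/2})$, as required.

For the second term we use the Doob decomposition of a covariance; compare \cite{Chatterjee}. For each $\alpha$, let a prime indicate that the samples $\beta>\alpha$ have been redrawn. Let $\E_\alpha$ and $\Cov_\alpha$ act on sample $\alpha$ only. Orthogonality of martingale differences and \eqref{eq:sm} give
\[
\Cov(r,s)=\sum_\alpha\E\Cov_\alpha(X_\alpha,Y_\alpha),\qquad
X_\alpha=\psi^\top G^\al\psi_\alpha\frac{r_\alpha}{s_\alpha},\quad Y_\alpha=\frac{(\psi^\top G'^\al\psi_\alpha)^2}{s'_\alpha}.
\]
By (F1) and (F2), $\E_\alpha X_\alpha\prec\eta/D$ and $\E_\alpha Y_\alpha\prec1/D$. The products of means thus contribute $\prec\eta/D$ in total. For the remaining part, average over the test point first:
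\[
\av{X_\alpha Y_\alpha}_c=T_\alpha(\psi_\alpha)\frac{r_\alpha}{s_\alpha s'_\alpha},\qquad
T_\alpha(\theta)=\av{(\psi^\top G^\al\theta)(\psi^\top G'^\al\theta)^2}_c .
\]
The cubic form $T_\alpha$ does not depend on sample $\alpha$. By H\"older's inequality, Lemma~\ref{lem:feat}(b) and \eqref{eq:Gamma}, the corresponding trilinear form has norm $\prec D^{-3/2}$.

Replace $s_\alpha s'_\alpha$ by $\kappa_{c(\alpha)}^2$, using \eqref{eq:first} and \eqref{eq:kc}. Then replace $T_\alpha(\psi_\alpha)$ by $\E_\alpha T_\alpha(\psi_\alpha)$, using Lemma~\ref{lem:feat}(c). In expectation these two steps cost $\prec D^{-3/2}\eta(D^{-1/2}+N^{-1/2})$. What remains is
\[
\kappa_{c(\alpha)}^{-2}\,\E\Big[\E_\alpha T_\alpha(\psi_\alpha)\,\av{r^\al}_{c(\alpha)}\Big]\prec D^{-3/2}\Delta,
\]
by \eqref{eq:small}. Summing over $\alpha$ gives $\av{\Cov(r,s)}_c\prec\Delta/\sqrt D$. With \eqref{eq:reduce}, this proves (i).

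\subsection{Separated classes}

Choose a vector $n_c$ with $n_c\cdot\mu_{c'}/N=\delta_{cc'}$ and $|n_c|^2\le C_0N$. Then $t=n_c\cdot x/N$ is bounded, and standard concentration gives $\|t-\mathbf 1_c\|_q\le CN^{-1/2}$ for each $q$.

Pick $L+1$ exponents $k>L$ with $f_k>0$. Since the Vandermonde matrix is invertible, some combination $g(t)$ of the monomials $t^k$ equals $1+O((t-1)^{L+1})$ near $1$. It is also $O(t^{L+1})$ near $0$. Hence $\|\mathbf 1_c-g(t)\|_2^2\le CN^{-L-1}\le C/D$. Each $t^k$ is of the form $\theta^\top\psi$ with $|\theta|^2\le C_0^k/f_k$. Therefore $\eta^2\le C/D$, and (iii) follows from (i).\qed

\section{Proof of Theorem \ref{thm:closed}}

We restore $\sigma$ and use the binary features of Appendix~\ref{app:feat}. Let $\av\cdot_{(m)}$ be the average over i.i.d.\ pixels of mean $m\in(0,1)$, and let $\Sigma_m=\av{\psi\psi^\top}_{(m)}$. Expanding $x_S$ in the orthonormal basis of this measure gives
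\begin{equation}\label{eq:B}
\Sigma_m=B_mB_m^\top,\qquad (B_m)_{SU}=\lambda_{|S|}^{1/2}\,m^{|S|-|U|}(1-m^2)^{|U|/2}\,\mathbf 1_{U\subseteq S}.
\end{equation}
By Lemma~\ref{lem:feat}(a), the columns with $|U|\ge n$ contribute an operator of norm at most $CN^{-n}$ to $\Sigma_m$.

\subsection{The resolvent for a constant ridge}

\begin{lemma}\label{lem:const}
If $\kappa_N$ are numbers tending to $\kappa_0>0$, then $\sigma^2+\tr(G[\kappa_N]\Sigma_m)$ tends to \eqref{eq:K}, with $\kappa_0$ in place of $\kappa_*$.
\end{lemma}

\begin{proof}
Let $(\mathsf U\theta)_S=\sum_{i\in S}\theta_{S\setminus i}$, so that $(e^{m\mathsf U})_{SU}=m^{|S|-|U|}\mathbf 1_{U\subseteq S}$. We use the standard $\mathfrak{sl}_2$ decomposition of the Boolean lattice \cite{Go}. The feature space has an orthonormal basis that splits into chains $e_j,\dots,e_{N-j}$, where $e_k$ is supported on sets of size $k$ and
\[
\mathsf Ue_k=\sqrt{(k-j+1)(N-j-k)}\;e_{k+1}.
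\]
There are $d_j=\binom Nj-\binom N{j-1}\sim N^j/j!$ chains starting at level $j$. The operator $B_m$ preserves each chain. Write $(x)_n=x(x-1)\cdots(x-n+1)$. In a chain starting at $j$, the column $b_{jn}(m)=B_me_n$ has non-negative entries with
\[
b_{jn}(m)_k^2=f_k^N\,\frac{(N-j-n)_{k-n}}{(N)_k}\,\frac{j!}{(n-j)!}\binom kj\,(k-j)_{n-j}^2\;m^{2(k-n)}(1-m^2)^n
\]
for $n\le k\le N-j$. After multiplication by $N^n$, the first fraction tends to $1$ and is bounded uniformly in $k$. By \eqref{eq:fN}, for fixed $j$ and $n$ we get the convergence in $\ell^2$
\begin{equation}\label{eq:col}
N^{n/2}b_{jn}(m)_k\to\Big[\frac{j!}{(n-j)!}f_k\binom kj\Big]^{1/2}(k-j)_{n-j}\;m^{k-n}(1-m^2)^{n/2}.
\end{equation}

In $G[\kappa_N]=(I+D\Sigma_\mu/\kappa_N)^{-1}$, drop the columns with $n>\ell$. If $\gamma=0$, also drop those with $n=\ell$. This changes the operator by $o(1)$ in norm. Afterwards $I-G[\kappa_N]$ vanishes on chains with $j>\ell$. On any other chain, Woodbury's identity expresses it as
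\[
\mathsf B\big(\mathsf B^\top\mathsf B+\mathrm{diag}(\kappa_NN^n/D)\big)^{-1}\mathsf B^\top ,
\]
where $\mathsf B$ has the retained columns $N^{n/2}b_{jn}(\mu)$. The diagonal entries tend to $0$ for $n<\ell$ and to $\kappa_0/\gamma$ for $n=\ell$.

By \eqref{eq:col}, column $n$ tends to $[f_k\binom kju^k]^{1/2}$ times a monic polynomial in $k$ of degree $n-j$, times the constant $[\frac{j!}{(n-j)!}(\frac{1-u}u)^n]^{1/2}$. Under the hypothesis on $f$, the limits with $n<\ell$ are linearly independent. Gram--Schmidt orthogonalization shows that the block converges in norm to
\[
\sum_{i\le\ell-j}W_{ji}\,\pi_{ji}\pi_{ji}^\top,\qquad\pi_{ji}(k)=\Big[f_k\binom kj\Big]^{1/2}\mu^k\,\Pi_{ji}(k).
\]
Now take the trace against $\Sigma_m$. Errors of norm $o(1)$ are harmless because $\tr\Sigma_m=f(1)$. Each block has rank at most $\ell+1$, so the columns $b_{jn}(m)$ with $n>j$ contribute $O(d_jN^{-j-1})\to0$. For $n=j$,
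\[
d_j^{1/2}\,b_{jj}(m)_k\to\Big[f_k\binom kj\Big]^{1/2}m^{k-j}(1-m^2)^{j/2}.
\]
Summing over $j\le\ell$ gives \eqref{eq:K}.
\end{proof}

\subsection{The self-consistent ridge}

Let $\kappa$ solve \eqref{eq:sc}, and put $\bar G=G[\kappa]$ and $\kappa_N=\av\kappa$. By \eqref{eq:kc} and Lemma~\ref{lem:feat}(b),
\[
\big|\theta^\top(\bar G^{-1}-G[\kappa_N]^{-1})\theta\big|\le CD\,\|\kappa-\kappa_N\|_2\,\|\theta^\top\psi\|_4^2\le CN^{-1/2}|\theta|_+^2 .
\]
Both resolvents are at most $CA^{-1}$, so $\|\bar G-G[\kappa_N]\|\le CN^{-1/2}$. Hence Lemma~\ref{lem:const} applies to $\av\kappa_{(m)}$ along any subsequence on which $\kappa_N$ converges.

At $m=\mu$, orthogonality removes the terms of \eqref{eq:K} with $i>0$. Also $h_{j0}=(\frac u{1-u})^j\omega_j$. Every limit point of $\kappa_N$ therefore solves \eqref{eq:kstar}. As $\sum_j\omega_j=f(1)$, that equation can be written
\[
1=\frac{\sigma^2+\sum_{j>\ell}\omega_j}{\kappa_*}+\frac{\omega_\ell}{\kappa_*+\ell!\,\gamma\,\omega_\ell},
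\]
which has exactly one positive root. Thus $\kappa_N\to\kappa_*$ and $\av\kappa_{(m)}\to\K(m)$. With Theorem~\ref{thm:main}(ii), this gives $\E\av s\to\kappa_*$.

On compact subsets of $(0,1)$, equation \eqref{eq:B} gives $|\partial_m^i(B_m)_{SU}|\le C(1+|S|)^i(B_m)_{SU}$. Since $\sum_U(B_m)_{SU}^2=\lambda_{|S|}$, the bounds \eqref{eq:fN} show that $\partial_m^iB_m$ has bounded Hilbert--Schmidt norm. All derivatives of $\av\kappa_{(m)}=\sigma^2+\tr(\bar GB_mB_m^\top)$ are therefore bounded uniformly in $N$. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{eq:derconv}
\partial_m^i\av\kappa_{(m)}\to\K^{(i)}(m)\qquad\text{for every }i.
\end{equation}

\subsection{The residual}

Put $H=D\bar r/\kappa$. Equation \eqref{eq:sc} gives $\bar w=\av{\psi H}$ and
\begin{equation}\label{eq:H}
\kappa H/D+\psi^\top\av{\psi H}=1,\qquad D\bar\delta=\av{\kappa H}.
\end{equation}
By uniqueness, $\kappa$ and $H$ are invariant under permutations of the pixels. Hence $H=\sum_jp_jE_j$, where $E_j$ is the elementary symmetric polynomial of degree $j$ in the variables $\mu(x_i-\mu)/(1-u)$. The density of the pixel law with mean $m$, relative to that with mean $\mu$, is $\sum_j(m/\mu-1)^jE_j$. So for every function $g$,
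\begin{equation}\label{eq:E}
\av{E_jg}=\frac{\mu^j}{j!}\,\partial_m^j\av g_{(m)}\Big|_{m=\mu},\qquad\av{E_iE_j}=\delta_{ij}\binom Nj\Big(\frac u{1-u}\Big)^j.
\end{equation}
In particular $\av{Hx_S}=\mu^{|S|}P_N(|S|)$, where $P_N(k)=\sum_jp_j\binom kj$.

Multiplying \eqref{eq:H} by $H$ and averaging gives
\begin{equation}\label{eq:energy}
\av{\kappa H^2}/D+\sum_kf_k^Nu^kP_N(k)^2=p_0 .
\end{equation}
The first term shows that $p_j^2\le CDN^{-j}p_0$ for each fixed $j$. This is at most $Cp_0$ when $j\ge\ell$. Now choose $\ell$ fixed integers $k$ with $f_k>0$. At these integers the second term gives $P_N(k)^2\le Cp_0$. Polynomial interpolation then gives $p_j^2\le Cp_0$ for $j<\ell$ as well.

Taking $j=0$ shows that $p_0\le C$. Hence each $p_j$ is bounded, and $p_j\to0$ if $j>\ell$, or if $j=\ell$ and $\gamma=0$. Equation \eqref{eq:energy} also gives $|\bar w|^2+D\|\bar r\|_2^2\le C$. So $\eta^2\le C/D$, and $\|H\|_4\le C\sqrt D$ by Lemma~\ref{lem:feat}(b). Theorem~\ref{thm:main}(i) now yields
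\begin{equation}\label{eq:transfer}
D(\delta-\bar\delta)\to0 .
\end{equation}

Along a subsequence, $P_N$ converges pointwise to a polynomial $P_\infty$ of degree at most $\ell$. Multiply \eqref{eq:H} by $E_j$ with $j\le\ell$, and average. By \eqref{eq:kc} and hypercontractivity, replacing $\kappa$ by $\kappa_N$ costs at most
\[
\|\kappa-\kappa_N\|_2\,\|H\|_4\,\|E_j\|_4/D\le C(N^{j-1}/D)^{1/2}\to0 .
\]
Therefore
\[
\frac{\kappa_N}{D}\binom Nj\Big(\frac u{1-u}\Big)^jp_j+\sum_kf_k^Nu^kP_N(k)\binom kj=\delta_{j0}+o(1).
\]
The sum converges termwise, and its tails are uniformly small by \eqref{eq:fN}, \eqref{eq:energy} and Cauchy--Schwarz. The first term tends to zero for $j<\ell$.

Write $P_\infty=\sum_ic_i\Pi_{0i}$, so that $p_\ell\to\ell!\,c_\ell$. Combine the equations over $j$ so that $\binom kj$ is replaced by $\Pi_{0i}(k)$. This gives $c_ih_{0i}=\Pi_{0i}(0)$ for $i<\ell$. If $\gamma=0$, then $c_\ell=0$. If $\gamma>0$, it gives
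\[
c_\ell\Big[h_{0\ell}+\frac{\kappa_*\,\ell!}{\gamma}\Big(\frac u{1-u}\Big)^\ell\Big]=\Pi_{0\ell}(0).
\]
Thus $P_\infty$ is the polynomial $P$ of \eqref{eq:P}, and the whole sequence converges.

\subsection{The deficit}

By \eqref{eq:H} and \eqref{eq:E},
\begin{equation}\label{eq:sum}
D\bar\delta=\sum_jp_j\frac{\mu^j}{j!}\,\partial_m^j\av\kappa_{(m)}\Big|_{m=\mu}.
\end{equation}
We show that the terms with $j>4\ell$ are negligible. Put $Q=I-\bar G$, so that $\kappa=a-|Q^{1/2}\psi|^2$. We have $0\preceq Q\preceq I$ and $Q\preceq D\Sigma_\mu/\sigma^2$.

Split $\psi=\psi_<+\psi_>$ into polynomial degrees at most $2\ell$ and above $2\ell$. Lemma~\ref{lem:feat}(a), applied to $\theta=\psi(x')$ and averaged over $x'$, gives $\av{|Q^{1/2}\psi_>|^2}\le CDN^{-2\ell-1}$.

The part of $\psi(x)$ of degree $j$ is the $j$th Taylor coefficient of the multilinear extension $\tau\mapsto\psi(\mu\mathbf 1+\tau(x-\mu\mathbf 1))$. For complex $|\tau|\le(1-\mu)/2$ all coordinates of the argument lie in the unit disc, so this function has norm at most $f(1)^{1/2}$. Cauchy's estimate gives $\sup_x|\psi_<(x)|\le C$.

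Consequently $\kappa$ is within $C(DN^{-2\ell-1})^{1/2}$ in $L^2$ of $a-|Q^{1/2}\psi_<|^2$, which has degree at most $4\ell$. Since $\|H\|_2\le C\sqrt D$, the terms of \eqref{eq:sum} with $j>4\ell$ sum to $O(DN^{-\ell-1/2})\to0$.

The finitely many remaining terms converge, by \eqref{eq:derconv} and the convergence of the $p_j$. The identity $m^j\partial_m^j/j!=\binom{m\partial_m}{j}$ shows that their limit is the right side of \eqref{eq:main}. Together with \eqref{eq:transfer}, this proves \eqref{eq:main}.

In the spectral theory the ridge is the number solving $\kappa_N=\sigma^2+\tr(G[\kappa_N]\Sigma_\mu)$. It tends to $\kappa_*$ by Lemma~\ref{lem:const}. The analysis of $H$ is unchanged, and the predicted value of $D\delta$ is $\kappa_N\av H=\kappa_Np_0\to\kappa_*P(0)$.\qed

\section{Limiting value for $D\to\infty$ at fixed $N$}\label{app:inf}

At fixed $N$ the cube is finite. By the law of large numbers, $\hat y$ tends to the population least-squares fit of the label in the span of the features. The expectations converge as well. Indeed, $\hat y$ is bounded whenever every empirical frequency exceeds half its mean. This fails with exponentially small probability, and $|w|^2\le D/\sigma^2$ always holds.

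For the linear kernel the fit is $\mu\sum_ix_i/(1-u+Nu)$, which gives $\delta\to(1-u)/(1-u+Nu)$.

If $f$ is odd and not a polynomial, then $\lambda_k>0$ exactly for odd $k$, so the features span the odd functions. Let $q(x)$ be the probability of $x$. The fit is $(q(x)-q(-x))/(q(x)+q(-x))$, and
\[
\lim_{D\to\infty}\delta=\sum_x\frac{2q(x)q(-x)}{q(x)+q(-x)}\le\sum_x\sqrt{q(x)q(-x)}=(1-u)^{N/2}.
\]
This proves \eqref{eq:inf}.

\end{document}
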